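\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\let\ep=\varepsilon

\begin{document}

\title{Siegel domains over order self-dual cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the tube domain $V\oplus i\Omega$ over a proper open cone $\Omega$ in a real Banach space $V$ is biholomorphic to a bounded symmetric domain exactly when $\Omega$ is normal and isomorphic, as a partially ordered set, to its opposite. No metric, group action, homogeneity or continuity is assumed. This answers a question of Roelands and Tiersma on the characterisation of JB-algebras. We also show that the tube domain over a linearly homogeneous Finsler symmetric cone need not be symmetric.
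\end{abstract}

\section{Introduction}

Let $\Omega$ be a proper open cone in a real Banach space $V$, ordered by the closure $\overline\Omega$. Which property of $\Omega$ makes the Siegel domain $V\oplus i\Omega$ biholomorphic to a bounded symmetric domain? In finite dimensions, the classical answer of Koecher and Vinberg is that $\Omega$ should be linearly homogeneous and self-dual for an inner product. In any dimension there is an algebraic answer, due to Braun, Kaup and Upmeier \cite{bku,ku}: $\overline\Omega$ should be the cone of squares of a unital JB-algebra. One would like a criterion which refers to the cone alone and needs neither an inner product nor an algebra.

Chu \cite{chu} proposed that $\Omega$ be normal, linearly homogeneous and Finsler symmetric, the last meaning that $\Omega$ is a symmetric Banach manifold in some compatible tangent norm invariant under its linear automorphism group $G(\Omega)$. With the tangent norm left arbitrary, as in the arXiv text of \cite{chu}, this condition turns out not to be sufficient; see Example \ref{vinberg}. The criterion we prove uses only the order.

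\begin{defin}
A bijection $\Phi$ between partially ordered sets is an {\it order anti-isomorphism} if $x\le y\Leftrightarrow\Phi(y)\le\Phi(x)$. An open cone is {\it order self-dual} if it admits an order anti-isomorphism onto itself.
\end{defin}

An order anti-isomorphism of open cones is called {\it gauge-reversing} if it is homogeneous of degree $-1$. Walsh \cite{w1} showed that a finite dimensional cone carrying such a map comes from a Jordan algebra. After extensions to strictly convex cones \cite{lri} and reflexive spaces \cite{lrw}, Roelands and Tiersma \cite{rt} proved this for all complete order unit spaces. They deduced that one symmetry for Thompson's metric already forces a JB-algebra structure. In finite dimensions, Walsh \cite{w2} removed the assumption of homogeneity, and it is asked in \cite[Section 1]{rt} whether this can be done in infinite dimensions. We show that it can.

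\medskip
\noindent{\bf Main Theorem.}
{\it For a proper open cone $\Omega$ in a real Banach space $V$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $V\oplus i\Omega$ is biholomorphic to a bounded symmetric domain.
\item $\Omega$ is normal and order self-dual.
\end{enumerate}}

More is proved in Theorem \ref{structure}. If the open cones of any two order unit spaces are anti-isomorphic, then their completions are isomorphic JB-algebras, and the given map is inversion modulo an associative ideal. It follows that the anti-automorphisms of the cone of a unital JB-algebra are all gauge-reversing exactly when the algebra has no nonzero closed associative ideal. Examples \ref{normal} and \ref{oneway} show that neither normality nor either half of the definition of an anti-isomorphism can be omitted.

Two difficulties arise in infinite dimensions. First, an anti-isomorphism can be discontinuous. On $\ell^\infty$, for instance, one may apply to the coordinates a sequence of decreasing homeomorphisms of $(0,\infty)$ which agree with $1/t$ off $[1,2]$ and are not equicontinuous. Second, the part of the space where homogeneity fails need not be a direct summand. We handle the first by working with filters, and the second by proving that this part is an ideal in a function algebra. We can then replace the given map by a gauge-reversing one, to which the theorem of \cite{rt} applies.

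Several ideas are borrowed. The correspondence between pure states and extremal semicontinuous functions appears, for gauge-reversing maps, in \cite{rt}. The straightness of images of extreme half-lines goes back to Noll and Sch\"affer \cite{ns}, and our use of the rigidity of order isomorphisms is in the spirit of \cite{w2}. The smoothing in Lemma \ref{ideal} adapts a device of de Leeuw and Katznelson \cite{lk}.

Section \ref{prelim} collects the background. Section \ref{anti} constructs the gauge-reversing map, and Section \ref{tube} contains the main results and the examples.

\section{Order unit spaces and JB-algebras}\label{prelim}

An {\it order unit space} is a nonzero Archimedean ordered real vector space $V$ with an order unit $e$. Its {\it open cone} $\Omega$ is the set of all order units. Let $S$ be the weak* compact state space and $P$ the set of pure states, that is, of extreme points of $S$. We regard $V$ as a space of functions on $S$. The order-unit norm is then the supremum norm, and the completion $\widehat V$ is the space of all continuous affine functions on $S$ \cite[Theorem II.1.8]{alf}. For functions on $S$, we write $u<v$ if the inequality is strict at {\it every} point. Thus $\Omega=\{x\in V:x>0\}$, and the open cone of $\widehat V$ is $\widehat\Omega=\{x\in\widehat V:x>0\}$. Infima and suprema of sets of functions are taken pointwise.

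An open convex cone $\Omega$ in a Banach space is {\it proper} if $\overline\Omega\cap-\overline\Omega=\{0\}$. It is then the open cone of an order unit space. It is {\it normal} if $0\le x\le y$ implies $\|x\|\le\gamma\|y\|$ for some fixed $\gamma$, and this holds exactly when the order-unit norm is equivalent to the given norm \cite[Lemmas 3.2 and 3.3]{chu}.

A {\it JB-algebra} is a real Jordan algebra with a complete norm such that $\|ab\|\le\|a\|\|b\|$ and $\|a\|^2=\|a^2\|\le\|a^2+b^2\|$. A unital JB-algebra, ordered by its cone of squares, is a complete order unit space, and inversion is a gauge-reversing map of its open cone \cite[Sections 3.3 and 3.5]{hs}. We shall use the following converse.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{rt}}]\label{RT}
Suppose there is a gauge-reversing bijection between the open cones of two complete order unit spaces. Then the spaces are linearly order isomorphic. Each is a JB-algebra in its order-unit norm, with the order unit as identity and the positive cone as the cone of squares.
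\end{theorem}

We also need two facts about order isomorphisms. One which maps an open cone of an order unit space onto another, and is homogeneous of degree $1$, is linear \cite[Theorem B]{sch}. A unital linear order isomorphism of JB-algebras is an isometry, and hence a Jordan isomorphism \cite[Theorem 4]{wy}.

For a real function $u$ on $S$, put $F(u)=\{x\in V:x>u\}$. We abbreviate upper and lower semicontinuous to usc and lsc. The first three facts below are standard \cite[Chapter I]{alf}, and the fourth is Dini's compactness argument.
\begin{enumerate}[(A1)]
\item A usc affine function $S\to\R$ attains its maximum at a pure state.
\item If $u:S\to\R$ is usc and affine, then $F(u)$ is downward directed and $\inf F(u)=u$.
\item If $\rho\in P$ and $f\in C(S)$, then $f(\rho)=\inf\{\rho(x):x\in F(f)\}$.
\item If $D\subset V$ is downward directed and $l$ is lsc with $l>\inf D$, then $l>d$ for some $d\in D$. The dual statement holds for upward directed sets.
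\end{enumerate}

A {\it filter} in $\Omega$ is a nonempty downward directed upper subset of $\Omega$. A {\it cofilter} is a nonempty upward directed lower subset. Anti-isomorphisms interchange the two. Let $U(S)$ be the cone of usc affine functions $S\to[0,\infty)$. If $u\in U(S)$, then $F(u)$ is a filter. If $F$ is any filter, then $u=\inf F\in U(S)$, and by (A4),
\begin{equation}\label{sandwich}
F(u)\subset F\subset F(\lambda u)\qquad(0\le\lambda<1).
\end{equation}
In particular, $\Omega$ is the only filter with infimum $0$. An {\it atom} is a nonzero $q\in U(S)$ such that every $u\in U(S)$ with $u\le q$ is a multiple of $q$.

For $\rho\in P$ and $t>0$, put
$$I_\rho(t)=\{x\in\Omega:\rho(x)<t\}.$$
Applying (A3) to the maximum of two elements shows that this is a cofilter. Applying it to functions $f\ge0$ which vanish at $\rho$ shows that $\sup I_\rho(t)=\infty$ at every state other than $\rho$. Consequently, for distinct $\rho_1,\rho_2\in P$,
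\begin{equation}\label{two}
\{(\rho_1(x),\rho_2(x)):x\in\Omega\}=(0,\infty)^2,
\end{equation}
since the left side is a convex cone containing points of arbitrarily small and arbitrarily large slope.

Call functions $f,h:\Omega\to(0,\infty)$ {\it oppositely ordered} if
$$(f(x)-f(z))(h(x)-h(z))\le0\qquad(x,z\in\Omega).$$

\begin{lemma}\label{easy}
\begin{enumerate}[\upshape (i)]
\item Let $u\le v\le w$ be real functions on $S$. If $(1-\lambda)u+\lambda w$ is comparable with $v$ for every $\lambda\in(0,1)$, then $v$ lies on the line segment from $u$ to $w$.
\item Let $f,h$ be oppositely ordered, with $f(te)=t$ and $h(te)=t^{-\beta}$ for all $t>0$. Then $h=f^{-\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sets of $\lambda\in[0,1]$ for which $(1-\lambda)u+\lambda w$ is $\le v$, respectively $\ge v$, are closed, nonempty and cover $[0,1]$. Hence they meet.

(ii) We have $h(x)\le t^{-\beta}$ for $t<f(x)$, and $h(x)\ge t^{-\beta}$ for $t>f(x)$.
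\end{proof}

\section{Order anti-isomorphisms}\label{anti}

Throughout this section, $\Phi:\Omega\to\Omega'$ is an order anti-isomorphism between the open cones of order unit spaces $V$ and $V'$, which need not be complete. We fix $e\in\Omega$ and take $e'=\Phi(e)$ as the order unit of $V'$. Primes indicate objects belonging to $V'$. Every statement about $\Phi$ has a mirror image for $\Phi^{-1}$.

\begin{lemma}\label{atom}
For each $\rho\in P$, there is an atom $p_\rho$ on $S'$, with maximum $1$, which has the following properties.
\begin{enumerate}[\upshape (i)]
\item For each $t>0$, we have $\inf\Phi(I_\rho(t))=g_\rho(t)p_\rho$ with $g_\rho(t)>0$.
\item If the infimum of a filter $F$ in $\Omega'$ is dominated by a multiple of $p_\rho$, then $F$ contains some $\Phi(I_\rho(t))$, and is comparable under inclusion with every $\Phi(I_\rho(s))$.
\item For functions $u\ge0$ on $S'$, put $m_\rho(u)=\max\{s\ge0:sp_\rho\le u\}$. Then $\rho$ and $m_\rho\circ\Phi$ are oppositely ordered on $\Omega$.
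\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be a cofilter containing $I_\rho(t)$. If $I\not\subset I_\rho(s)$, then $\sup I$ is at least $s$ at $\rho$ and is infinite elsewhere, so $I_\rho(s)\subset I$ by (A4). Write $F_t=\Phi(I_\rho(t))$ and $u_t=\inf F_t$. We have shown that a filter containing some $F_t$ is comparable with every $F_s$. Also $u_t\neq0$, because $F_t\ne\Omega'$.

Let $t<s$, so that $u_s\le u_t$. For $0<\lambda<1$, the filter $\lambda F_t$ contains $F_t$, so $\lambda u_t$ is comparable with $u_s$. By Lemma \ref{easy}(i), $u_s$ is a multiple of $u_t$. This gives (i) for some $p_\rho\in U(S')$ with maximum $1$.

Given $n>0$, we have $ne'\notin F_t$ for small $t$, and then $g_\rho(t)\ge n$ by (\ref{sandwich}). Hence $g_\rho(t)\to\infty$ as $t\to0$. If $\inf F\le cp_\rho$ and $g_\rho(t)>c$, then $F_t\subset F(cp_\rho)\subset F$ by (\ref{sandwich}). This proves (ii).

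Let $0\ne u\in U(S')$ with $u\le p_\rho$. By (ii), applied to $F(\lambda u)$, the function $\lambda u$ is comparable with $u_1$ for all $\lambda>0$. For large $\lambda$, we must have $\lambda u\ge u_1$. By Lemma \ref{easy}(i), $u_1$ is a multiple of $u$. Thus $p_\rho$ is an atom.

Finally, let $\rho(x)<\rho(z)=t$. Then $\Phi(x)\in F_t$, so $m_\rho(\Phi(x))\ge g_\rho(t)$. If $m_\rho(\Phi(z))>g_\rho(t)$, then $\Phi(z)>u_t$ and $\Phi(z)\in F_t$, which is false. This proves (iii).
\end{proof}

For $\sigma\in P'$, let $q_\sigma$ be the atom on $S$ given by the mirror image of Lemma \ref{atom}, and let $m_\sigma$ be the corresponding functional. By (i), $p_\rho(\sigma)>0$ if and only if
$$\inf_{x\in\Omega}\max\{\rho(x),\sigma(\Phi(x))\}>0.$$
This condition is its own mirror image, so it is also equivalent to $q_\sigma(\rho)>0$. When it holds, we call $\rho$ and $\sigma$ {\it linked} and write $\rho\sim\sigma$.

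By (A1), each $\sigma\in P'$ is linked to some $\rho$ with $q_\sigma(\rho)=1$, and likewise for each $\rho\in P$. For $x\in\widehat\Omega$, the usc function $q_\sigma/x$ attains its maximum $1/m_\sigma(x)$, so $m_\sigma(x)q_\sigma-x$ has maximum $0$. Applying (A1) to the latter gives the first of the formulae
\begin{equation}\label{min}
m_\sigma(x)=\min_{\rho\sim\sigma}\frac{\rho(x)}{q_\sigma(\rho)},\qquad
m_\rho(y)=\min_{\sigma\sim\rho}\frac{\sigma(y)}{p_\rho(\sigma)}
\qquad(x\in\widehat\Omega,\ y\in\widehat\Omega'),
\end{equation}
and the second is its mirror image. These functionals are monotone and homogeneous, and $m_\sigma(e)=m_\rho(e')=1$.

The next lemma says that lines in the direction of an atom have straight images. It requires no continuity.

\begin{lemma}\label{line}
Let $B$ be a nonempty lower subset of $\Omega$, and let $T$ be an order isomorphism of $B$ onto a filter in the open cone of an order unit space. Let $q$ be an atom on $S$. For those $s\ge0$ for which $B_s=B\cap F(sq)$ is nonempty, put $v_s=\inf T(B_s)$. Then the functions $v_s$ all lie on one line.
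\end{lemma}

\begin{proof}
A nonempty $B_s$ is a downward directed upper subset of $B$ with infimum $sq$, so $T(B_s)$ is a filter. Let $0<t<s$ with $B_s\ne\emptyset$. Then $v_0\le v_t\le v_s$. For $0<\lambda<1$, the set
$$H=(1-\lambda)T(B)+\lambda T(B_s)$$
is a filter with infimum $(1-\lambda)v_0+\lambda v_s$. It contains $T(B_s)$. It is contained in $T(B)$, since a convex combination of two elements dominates any common lower bound.

Thus $D=T^{-1}(H)$ is a downward directed upper subset of $B$ containing $B_s$. As $q$ is an atom, $\inf D=rq$ for some $r\in[0,s]$. If $r>t$, then $D\subset B_t$. If $r\le t$, then $B_t\subset D$ by (A4). In either case, $\inf H$ is comparable with $v_t$. By Lemma \ref{easy}(i), $v_t$ lies on the segment from $v_0$ to $v_s$, and the assertion follows.
\end{proof}

\begin{lemma}\label{power}
Suppose that $\sigma\in P'$ is linked to at least two pure states. Then there is $\beta>0$ such that, for all $y\in\Omega'$ and all $\rho\sim\sigma$,
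\begin{equation}\label{beta}
\rho(\Phi^{-1}(y))=m_\rho(y)^{-\beta},\qquad m_\sigma(\Phi^{-1}(y))=\sigma(y)^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $q=q_\sigma$. The maps $A_\lambda(x)=\Phi^{-1}(\lambda^{-1}\Phi(x))$, $\lambda>0$, are order automorphisms of $\Omega$. They increase with $\lambda$ and satisfy $A_\lambda A_\mu=A_{\lambda\mu}$. Fix $\lambda$ and put $A=A_\lambda$.

For $\rho\in P$, we claim that
\begin{equation}\label{como}
\rho(x)<\rho(z)\ \Rightarrow\ \rho(Ax)\le\rho(Az).
\end{equation}
Put $t=\rho(z)$ and $s=\rho(Ax)$. By Lemma \ref{atom}(ii), applied to $\lambda^{-1}\Phi(I_\rho(t))$, the sets $A(I_\rho(t))$ and $I_\rho(s)$ are comparable. The point $Ax$ lies in the first and not in the second, so the first contains the second. Since $Az$ is not in the first, $\rho(Az)\ge s$. This proves (\ref{como}).

Define $f_\rho(t)=\inf\{\rho(Ax):x\in\Omega,\ \rho(x)>t\}$ for $t\ge0$. This function is nondecreasing and right continuous, and $f_\rho(0)=0$. By (A2) and (\ref{como}),
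\begin{equation}\label{value}
\big(\inf A(F(u))\big)(\rho)=f_\rho(u(\rho))\qquad(u\in U(S)).
\end{equation}

For $s\geq 0$, the filter $F(sq)$ contains some $\Phi^{-1}(I_\sigma(t))$, by the mirror image of Lemma \ref{atom}(ii). Hence $A(F(sq))$ contains $\Phi^{-1}(I_\sigma(t/\lambda))$, whose infimum is a multiple of the atom $q$. Therefore $\inf A(F(sq))=\theta(s)q$ for some $\theta(s)\ge0$, and
\begin{equation}\label{theta}
f_\rho(sq(\rho))=\theta(s)q(\rho)\qquad(\rho\sim\sigma,\ s\ge0).
\end{equation}
So $\theta$ is nondecreasing and right continuous, with $\theta(0)=0$. For $s>0$ we have $\theta(s)>0$, since $A(F(sq))\ne\Omega$. Moreover $\theta$ is unbounded, since $\theta<n$ would give $A^{-1}(ne)>sq$ for all $s$.

Take distinct $\rho_1,\rho_2\sim\sigma$, and let $a,b>0$. By (\ref{two}), there is $x\in\Omega$ with $\rho_1(x)=bq(\rho_1)$ and $\rho_2(x)=(a+b)q(\rho_2)$. Apply Lemma \ref{line} with $B=\Omega$ and $T(d)=A(x+d)$, so that $v_s=\inf A(F(x+sq))$. Evaluating at $\rho_1$ and $\rho_2$ by (\ref{value}) and (\ref{theta}), we find that the points
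$$(\theta(s),\theta(s+a))\qquad(s\ge b)$$
lie on a line. As $\theta$ is unbounded, this line is not vertical and does not depend on $b$. By right continuity, it passes through $(0,\theta(a))$. Thus
$$\theta(s+a)=\theta(a)+c(a)\theta(s)\qquad(s,a>0)$$
with $c(a)\ge0$. Interchanging $s$ and $a$ shows that $c(a)=1+k\theta(a)$ for a constant $k$, and $k\ge0$ since $\theta$ is unbounded. If $k=0$, then $\theta$ is additive. If $k>0$, then $\log(1+k\theta)$ is additive. By monotonicity, $\theta(s)$ equals $\gamma s$ or $(\exp(\gamma s)-1)/k$ for some $\gamma>0$. In both cases, $\theta$ is a convex homeomorphism of $[0,\infty)$.

Let $\rho\sim\sigma$. We now know that $f_\rho$ is continuous. For $0\le t<\rho(x)$, we have $f_\rho(t)\le\rho(Ax)\le f_\rho(\rho(x))$ by (\ref{como}). Restoring the index $\lambda$, we obtain
$$\frac{\rho(A_\lambda x)}{q(\rho)}=\theta_\lambda\Big(\frac{\rho(x)}{q(\rho)}\Big).$$
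Hence $\theta_\lambda\circ\theta_\mu=\theta_{\lambda\mu}$. Both $\theta_\lambda$ and its inverse $\theta_{1/\lambda}$ are convex, so $\theta_\lambda$ is linear. Its slope is a multiplicative nondecreasing function of $\lambda$, and so equals $\lambda^\beta$ for some $\beta\geq 0$. We have $\beta>0$, because $A_\lambda e\ge2e$ for large $\lambda$.

Thus $\rho\circ\Phi^{-1}$ is homogeneous of degree $-\beta$ for each $\rho\sim\sigma$. By (\ref{min}), so is $m_\sigma\circ\Phi^{-1}$. Now (\ref{beta}) follows from Lemma \ref{atom}(iii), its mirror image and Lemma \ref{easy}(ii).
\end{proof}

\begin{lemma}\label{one}
The exponent $\beta$ in Lemma \ref{power} equals $1$.
\end{lemma}

\begin{proof}
Choose distinct $\rho_1,\rho_2\sim\sigma$ with $q_\sigma(\rho_1)=1$, and write $p_i=p_{\rho_i}$ and $m_i=m_{\rho_i}$. By (\ref{beta}), $p_1\ne p_2$. As both are atoms with maximum $1$, neither dominates the other.

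If $y\in F(p_1)$, then $m_1(y)\ge1$, so $m_\sigma(\Phi^{-1}(y))\le\rho_1(\Phi^{-1}(y))\le1$ by (\ref{min}) and (\ref{beta}). This gives $\sigma(y)\ge1$. By (A2), $p_1(\sigma)=1$.

For $y\in\Omega'$, put $\tilde p_i=m_i(y)p_i$. For $0\le s,t<1$, define
$$b_y(s)=\frac{m_2(y-s\tilde p_1)}{m_2(y)},\qquad a_y(t)=\frac{m_1(y-t\tilde p_2)}{m_1(y)}.$$
For such $s$ and $t$,
\begin{equation}\label{region}
t\le b_y(s)\ \Leftrightarrow\ s\tilde p_1+t\tilde p_2\le y\ \Leftrightarrow\ s\le a_y(t).
\end{equation}
Also $1-s\le b_y(s)\le1$, since $(1-s)y\le y-s\tilde p_1\le y$.

Apply Lemma \ref{line} in $\Omega'$ to the cofilter $B=\{d\in\Omega':d<y\}$, the map $T(d)=\Phi^{-1}(y-d)$ and the atom $\tilde p_1$. The set $B_s$ is nonempty for $0\le s<1$. If $0\le r<m_i(y-s\tilde p_1)$, then the lsc function $y-rp_i$ is $>s\tilde p_1$, so it dominates some $d\in B_s$ by (A4). Hence $\sup_{d\in B_s}m_i(y-d)=m_i(y-s\tilde p_1)$, and (\ref{beta}) gives
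$$v_s(\rho_1)=m_1(y)^{-\beta}(1-s)^{-\beta},\qquad v_s(\rho_2)=m_2(y)^{-\beta}b_y(s)^{-\beta}.$$
These pairs lie on a line. The same argument applies with the indices interchanged. Therefore
\begin{equation}\label{curves}
b_y(s)^{-\beta}=1-c+c(1-s)^{-\beta},\qquad a_y(t)^{-\beta}=1-c'+c'(1-t)^{-\beta}
\end{equation}
for some $c=c(y)$ and $c'=c'(y)$ in $[0,1]$.

We show that $0<c(y)<1$ for some $y$. Being monotone and homogeneous, $m_i$ is continuous, in the supremum norm, at bounded functions with a positive lower bound. So $b_y(1/2)$, and with it $c(y)$, depends continuously on $y$. For $y=e'$, evaluation at $\sigma$ gives $s+b_y(s)p_2(\sigma)\le1$. Since $p_2(\sigma)>0$, the function $b_y$ is not constant, and $c(e')>0$. On the other hand, $2p_i\not\le p_1+p_2$ for $i=1,2$. By (A2), there is $y\in F(p_1+p_2)$ with $m_1(y)<2$ and $m_2(y)<2$. For this $y$, we have $\frac12\tilde p_1+p_2\le y$, so $b_y(1/2)\ge1/m_2(y)>1/2$ and $c(y)<1$. As $\Omega'$ is connected, the claim follows.

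Fix $y$ with $0<c<1$. Then $b_y$ is a strictly decreasing bijection of $(0,1)$, and $a_y$ is its inverse by (\ref{region}). Inverting the first formula in (\ref{curves}), we get, as $t\downarrow0$,
\begin{align*}
1-a_y(t)&=c^{1/\beta}\,t\,\big(1-(1-c)t^\beta\big)^{-1/\beta}\\
&=c^{1/\beta}t+\beta^{-1}c^{1/\beta}(1-c)\,t^{1+\beta}+o(t^{1+\beta}).
\end{align*}
The second formula in (\ref{curves}) gives
$$1-a_y(t)=c't+\tfrac12(1+\beta)c'(1-c')\,t^2+O(t^3).$$
Thus $c'=c^{1/\beta}\in(0,1)$. The second terms of both expansions are then nonzero, and so $1+\beta=2$.
\end{proof}

Let $P_0$ be the set of those $\rho\in P$ which are linked to just one state $\rho'\in P'$, this state being linked to $\rho$ alone. Put
$$P_0'=\{\rho':\rho\in P_0\},\qquad P_1=P\setminus P_0,\qquad P_1'=P'\setminus P_0'.$$
States in $P_1$ are linked only to states in $P_1'$, and conversely. If $\sigma\in P_1'$, then either $\sigma$ has two links, or it is linked to a state which has two links. Lemmas \ref{power} and \ref{one}, or their mirror images, therefore give
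\begin{equation}\label{P1}
\sigma(\Phi(x))=\frac1{m_\sigma(x)},\qquad\rho(\Phi^{-1}(y))=\frac1{m_\rho(y)}\qquad(\sigma\in P_1',\ \rho\in P_1).
\end{equation}
On the other hand, (\ref{min}) gives
\begin{equation}\label{P0}
m_{\rho'}(x)=\rho(x),\qquad m_\rho(y)=\rho'(y)\qquad(\rho\in P_0).
\end{equation}
Thus $\rho$ and $\rho'\circ\Phi$ are oppositely ordered for $\rho\in P_0$.

It remains to correct $\Phi$ on $P_0'$ without changing it on $P_1'$. Suppose that $P_0\ne\emptyset$. Define maps $R:\widehat V\to\ell^\infty(P_0)$ and $R':\widehat V'\to\ell^\infty(P_0)$ by
$$(Rv)(\rho)=\rho(v),\qquad(R'w)(\rho)=\rho'(w).$$
Let $\mathcal B$ be the closed subalgebra of the real algebra $\ell^\infty(P_0)$ generated by $R(V)$ and $R'(V')$. Put
$$N=\{v\in V:v|_{P_1}=0\},\qquad N'=\{w\in V':w|_{P_1'}=0\}.$$
By (A1), $R$ is isometric on the closure $\overline N\subset\widehat V$, and $R'$ is isometric on $\overline{N'}\subset\widehat V'$. So $J=R(\overline N)$ and $J'=R'(\overline{N'})$ are closed subspaces of $\mathcal B$. By (\ref{min}) and (\ref{P1}),
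\begin{equation}\label{diff}
\Phi(x+n)-\Phi(x)\in N'\qquad(n\in N;\ x,x+n\in\Omega).
\end{equation}

\begin{lemma}\label{ideal}
The spaces $J$ and $J'$ are ideals of $\mathcal B$.
\end{lemma}

\begin{proof}
For $\rho\in P_0$, the function $\varphi_\rho(t)=\rho'(\Phi(te))$ is positive and nonincreasing, with $\varphi_\rho(1)=1$. Since $\rho$ and $\rho'\circ\Phi$ are oppositely ordered, we have $\rho'(\Phi(x))=\varphi_\rho(\rho(x))$ unless $\rho(x)$ is one of the countably many discontinuities of $\varphi_\rho$.

Choose $\ep\in(0,1)$ with $\Phi(\ep e)\ge3e'$, and a smooth function $\eta\ge0$ of integral $1$ with compact support in $(0,\ep)$. Let $\chi$ be the convolution of $\eta$ with $t\mapsto\max\{0,1-|t-1|\}$. Then $\chi$ is smooth and supported in $[2\delta,3]$ for some $\delta>0$, and
$$\chi''(t)=\eta(t)-2\eta(t-1)+\eta(t-2).$$
Hence $\kappa(\rho)=\int\chi''\varphi_\rho\,dt$ defines a bounded function on $P_0$ with $\kappa\ge3-2=1$.

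For $v\in V$ with $\|v\|_e<\delta$, put
$$E(v)=\int_{2\delta}^3\chi(t)\,\Phi(te+v)\,dt\in\widehat V'.$$
The Riemann sums converge in norm. Indeed, $t\mapsto\Phi(te+v)$ is monotone and bounded on $[2\delta,3]$, so the scalar integrands obtained by evaluating at states have uniformly bounded variation. For $\rho\in P_0$, we have
$$\rho'(E(v))=k_\rho(\rho(v)),\qquad\text{where}\quad k_\rho(r)=\int\chi(t-r)\varphi_\rho(t)\,dt\quad(|r|<\delta).$$
The functions $k_\rho$ are smooth, and $k_\rho''(0)=\kappa(\rho)$. Their third derivatives are bounded uniformly in $\rho$, because $\varphi_\rho\le\|\Phi(\delta e)\|_{e'}$ on $[\delta,\infty)$.

Let $n\in N$ and $v\in V$. By (\ref{diff}), for small $r>0$ the element
$$r^{-2}\big(E(rv+rn)-E(rv)-E(rn)+E(0)\big)$$
lies in $\overline{N'}$. By Taylor's formula, its image under $R'$ converges uniformly to $\kappa(Rv)(Rn)$ as $r\to0$. Hence $\kappa(Rv)J\subset J'$ for all $v\in V$. The mirror argument gives a bounded function $\kappa'\ge1$ with $\kappa'(R'w)J'\subset J$ for all $w\in V'$.

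The closed unital algebra $\{f\in\ell^\infty(P_0):fJ\subset J\}$ therefore contains all products $\kappa\kappa'(Rv)(R'w)$. It contains $\kappa\kappa'$, and hence $1/(\kappa\kappa')$ by the Weierstrass approximation theorem. So it contains every $Rv$ and every $R'w$, and thus all of $\mathcal B$. The argument for $J'$ is the same.
\end{proof}

\begin{lemma}\label{psi}
There is a gauge-reversing bijection $\Psi:\widehat\Omega\to\widehat\Omega'$ such that
\begin{equation}\label{psidef}
\sigma(\Psi(x))=\frac1{m_\sigma(x)},\qquad\rho(\Psi^{-1}(y))=\frac1{m_\rho(y)}
\end{equation}
for all $x\in\widehat\Omega$, $y\in\widehat\Omega'$, $\sigma\in P'$ and $\rho\in P$.
\end{lemma}

\begin{proof}
We first find, for $x\in\Omega$, an element $\Psi(x)\in\widehat V'$ satisfying the first formula. If $P_0=\emptyset$, then $\Phi(x)$ will do, by (\ref{P1}).

Otherwise, identify $\mathcal B$ with $C(Y)$ for a compact Hausdorff space $Y$. The closed ideal $J'$ consists of all functions vanishing on some closed set $Z\subset Y$. For $x,z\in\Omega$, the inequality
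$$(Rx-Rz)\,(R'\Phi(x)-R'\Phi(z))\le0$$
holds in $\mathcal B$. So for $\omega\in Z$, the functions $x\mapsto(Rx)(\omega)$ and $x\mapsto(R'\Phi(x))(\omega)$ are oppositely ordered. By (\ref{P1}), $\Phi(te)-t^{-1}e'\in N'$, so the second function takes the value $1/t$ at $te$. By Lemma \ref{easy}(ii), the two functions are reciprocal. Hence
$$1/Rx-R'\Phi(x)\in J'\qquad(x\in\Omega).$$
Write this element as $R'w$ with $w\in\overline{N'}$, and put $\Psi(x)=\Phi(x)+w$. The first formula in (\ref{psidef}) then holds on $P_1'$ by (\ref{P1}), and on $P_0'$ by (\ref{P0}).

If $x_n\in\Omega$ converge to $x\in\widehat\Omega$, then $1/m_\sigma(x_n)\to1/m_\sigma(x)$ uniformly in $\sigma$, by monotonicity and homogeneity. By (A1), the norm and the order of $\widehat V'$ are determined on $P'$. So $\Psi$ extends to a map $\widehat\Omega\to\widehat\Omega'$ which satisfies the same formula. This map is continuous, order-reversing and homogeneous of degree $-1$. The mirror argument gives a map $\Psi':\widehat\Omega'\to\widehat\Omega$ with the same properties, satisfying $\rho(\Psi'(y))=1/m_\rho(y)$.

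Let $x\in\Omega$. For $\rho\in P_1$, we have $m_\rho(\Psi(x))=m_\rho(\Phi(x))=1/\rho(x)$, because $\Psi(x)$ and $\Phi(x)$ agree on $P_1'$. For $\rho\in P_0$, we have $m_\rho(\Psi(x))=\rho'(\Psi(x))=1/\rho(x)$. Thus $\Psi'\Psi$ is the identity on $\Omega$, and by continuity on $\widehat\Omega$. Likewise $\Psi\Psi'$ is the identity.
\end{proof}

\section{Tube domains over order self-dual cones}\label{tube}

We begin with the structure of an arbitrary anti-isomorphism.

\begin{theorem}\label{structure}
Let $\Phi:\Omega\to\Omega'$ be an order anti-isomorphism between the open cones of order unit spaces $V$ and $V'$, and let $e\in\Omega$. Then $\widehat V$ and $\widehat V'$ are JB-algebras, with identities $e$ and $\Phi(e)$, whose cones of squares are their positive cones. Moreover, there are a Jordan isomorphism $L:\widehat V\to\widehat V'$ and a closed associative ideal $\mathcal I'$ of $\widehat V'$ such that
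$$\Phi(x)-L(x^{-1})\in\mathcal I'\qquad(x\in\Omega).$$
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{psi} and Theorem \ref{RT}. The map $x\mapsto\Psi(x^{-1})$ is an order isomorphism of $\widehat\Omega$ onto $\widehat\Omega'$, homogeneous of degree $1$, which takes $e$ to $e'$. By the facts following Theorem \ref{RT}, it extends to a Jordan isomorphism $L$. Thus $\Psi(x)=L(x^{-1})$ and $\Psi^{-1}(y)=L^{-1}(y^{-1})$. Put
$$\mathcal I=\{v\in\widehat V:v|_{P_1}=0\},\qquad\mathcal I'=\{w\in\widehat V':w|_{P_1'}=0\}.$$
By (\ref{P1}) and (\ref{psidef}), $\Phi(x)-\Psi(x)\in\mathcal I'$ for all $x\in\Omega$.

Let $n\in\mathcal I$ and $v\in\widehat V$. For small real $r,s$, formulae (\ref{min}) and (\ref{psidef}) give
$$\Psi(e+rv+sn)-\Psi(e+rv)\in\mathcal I'.$$
Expand the inverses in geometric series. The coefficients of $s$ and $rs$ show that $L(n)\in\mathcal I'$ and $L(n)L(v)\in\mathcal I'$. By symmetry, $L^{-1}(\mathcal I')\subset\mathcal I$. Hence $\mathcal I'=L(\mathcal I)$, and $\mathcal I'$ is an ideal.

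For $\rho\in P_0$, we have $\rho'(\Psi(e+rv))=(1+r\rho(v))^{-1}$. The coefficients of $r$ and $r^2$ give $\rho'(L(v)^2)=\rho'(L(v))^2$. So the states in $P_0'$ are multiplicative. They separate the points of $\mathcal I'$, which is therefore associative.
\end{proof}

The Main Theorem is contained in the following result.

\begin{theorem}\label{main}
For a proper open cone $\Omega$ in a real Banach space $V$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $V\oplus i\Omega$ is biholomorphic to a bounded symmetric domain.
\item $\Omega$ is normal and order self-dual.
\item In an equivalent norm, $V$ is a unital JB-algebra whose cone of squares is $\overline\Omega$.
\item $\Omega$ is normal and, for some $e\in\Omega$, order isomorphic to $\Omega\cap(e-\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (iii). This is the theorem of Braun, Kaup and Upmeier \cite{bku,ku}.

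(iii) $\Rightarrow$ (iv). The JB-norm is the order-unit norm of the identity $e$, so $\Omega$ is normal. The map $x\mapsto(e+x^{-1})^{-1}$ is an order isomorphism of $\Omega$ onto $\Omega\cap(e-\Omega)$.

(iv) $\Rightarrow$ (ii). The map $y\mapsto e-y$ is an anti-automorphism of $\Omega\cap(e-\Omega)$.

(ii) $\Rightarrow$ (iii). By normality, the order-unit norm is equivalent to the given norm, so $\widehat V=V$. Now apply Theorem \ref{structure}.
\end{proof}

In finite dimensions, Walsh \cite{w2} showed that anti-isomorphisms are gauge-reversing if the cone has no one dimensional factor. The next corollary gives the exact condition in general. Related results on automatic linearity for closed cones of JB-algebras, assuming atomicity or a continuity condition, are in \cite{ir}.

\begin{corollary}\label{rigid}
For a unital JB-algebra $V$ with open cone $\Omega$, the following are equivalent.
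\begin{enumerate}[\upshape (i)]
\item $V$ has no nonzero closed associative ideal.
\item Every order anti-automorphism of $\Omega$ is gauge-reversing.
\item Every order automorphism of $\Omega$ is linear.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii). In Theorem \ref{structure}, $L^{-1}(\mathcal I')$ is a closed associative ideal of $V$. So it vanishes, and $\Phi(x)=L(x^{-1})$.

(ii) $\Leftrightarrow$ (iii). Compose with inversion, and recall that homogeneous order automorphisms are linear.

(ii) $\Rightarrow$ (i). Let $\mathcal I$ be a nonzero closed associative ideal, and take a nonzero $c\in\mathcal I$ with $c\ge0$. The bidual $V^{**}$ is a JBW-algebra, and it is the direct sum $M_0\oplus M_1$ of the weak* closure $M_0$ of $\mathcal I$ and a complementary ideal \cite[Sections 4.3 and 4.4]{hs}. As the product is separately weak* continuous, $M_0$ is associative, and so is an algebra $C(X)$. The maps
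$$\Phi(x)=\exp\big(-(e+c)\log x\big),\qquad y\mapsto\exp\big(-(e+c)^{-1}\log y\big)$$
take $\Omega$ into $\Omega$. They act on $M_1$ by inversion, and on $M_0$ by the pointwise powers $-(1+c)$ and $-1/(1+c)$. Hence they are mutually inverse and order-reversing. However, $\Phi(2e)\ne\Phi(e)/2$.
\end{proof}

The next two examples show that the hypotheses in Theorem \ref{main}(ii) are needed.

\begin{exa}\label{normal}
The strictly positive functions in $C^1[0,1]$ form a proper open cone, and $x\mapsto1/x$ shows that it is order self-dual. It is not normal (cf.\,\cite[Remark 2.24]{ll}), so its tube domain is not biholomorphic to a bounded symmetric domain. Its completion in the order-unit norm is the JB-algebra $C[0,1]$, in agreement with Theorem \ref{structure}.
\end{exa}

\begin{exa}\label{oneway}
Let $\ell_1,\dots,\ell_4$ be the functionals $x_3\pm x_1$ and $x_3\pm x_2$ on $\R^3$, and let $\Omega$ be the cone on which they are all positive. The map
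$$\Phi(x)=\frac{x}{\ell_1(x)\ell_2(x)\ell_3(x)\ell_4(x)}$$
is a bijection of each ray of $\Omega$ onto itself. Since $\ell_j(\Phi(x))=\prod_{i\ne j}\ell_i(x)^{-1}$, we have $x\le y\Rightarrow\Phi(y)\le\Phi(x)$. But $\overline\Omega$ has four extreme rays, whereas the cone of a three dimensional JB-algebra has three or infinitely many. So one implication in the definition of an anti-isomorphism does not suffice. Passing to $\Phi^{-1}$ shows that the other does not suffice either.
\end{exa}

We return finally to Finsler symmetric cones. The following example concerns the arXiv text of \cite{chu}, which is the version we have consulted.

\begin{exa}\label{vinberg}
Let $V$ be the five dimensional space of pairs $(X,Y)$ of real symmetric $2\times2$ matrices with $X_{11}=Y_{11}$, and denote this common entry by $a$. Let $\Omega$ be Vinberg's cone of pairs in which both matrices are positive definite. It is proper and normal. By the Cholesky factorisation, the maps $(X,Y)\mapsto(gXg^t,hYh^t)$, where $g,h$ are invertible lower triangular matrices with $g_{11}=h_{11}$, act transitively on $\Omega$. So $\Omega$ is linearly homogeneous.

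The closed dual cone is $C_1+C_2$, where $C_1$ and $C_2$ consist of the functionals $\operatorname{tr}(ZX)$ and $\operatorname{tr}(ZY)$, respectively, with $Z\ge0$. The circular cones $C_1$ and $C_2$ are faces of the dual cone, being the annihilators in it of $(0,E_{22})$ and $(E_{22},0)$. They meet in the ray through $a$. Thus the extreme rays of the dual cone form a figure eight. A five dimensional JB-algebra is a direct sum of copies of $\R$ and spin factors, and there the extreme rays form a disjoint union of points and spheres. Hence $V\oplus i\Omega$ is not biholomorphic to a bounded symmetric domain.

The adjoint of any $\gamma\in G(\Omega)$ acts on the figure eight as a homeomorphism. It therefore fixes the ray through $a$ and permutes $C_1$ and $C_2$. Consequently, $a\circ\gamma$ is a positive multiple of $a$, and $\gamma(X,Y)$ equals $(\gamma_1X,\gamma_2Y)$ or $(\gamma_1Y,\gamma_2X)$, where $\gamma_1,\gamma_2$ are linear automorphisms of the cone $\Pi$ of positive definite $2\times2$ matrices. The rays of $\Pi$ form the Klein model of the hyperbolic plane $\mathbb H^2$, on which $G(\Pi)$ acts isometrically. The map
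$$(X,Y)\mapsto(\log a,[X],[Y])$$
is bianalytic from $\Omega$ onto $\R\times\mathbb H^2\times\mathbb H^2$, and it carries every $\gamma\in G(\Omega)$ to an isometry of the product metric. So $\Omega$ is a Riemannian symmetric space in a $G(\Omega)$-invariant metric. It is thus a normal linearly homogeneous Finsler symmetric cone, and the implication (ii) $\Rightarrow$ (i) in the Main Theorem of \cite{chu} fails as stated there.
\end{exa}

\begin{xrem}
The proof in \cite{chu} uses the assertion, in its Section 2, that an analytic vector field on $\Omega$ commuting with the identity vector field is linear. Such a field need only be homogeneous of degree $1$, as $(x_1^2/x_2)\,\partial/\partial x_1$ on the quadrant shows. The example does not affect the results for Thompson's metric in \cite{rt}, or those for the canonical Riemannian metric quoted in \cite{chu}.

Theorem \ref{main} supplies a valid Finsler criterion, requiring neither linear homogeneity nor invariance of the tangent norm. Let a normal proper open cone $\Omega$ be a symmetric Banach manifold, with symmetries $s_p$. Suppose that, for some $e\in\Omega$, all the operators $-s_e'(p)$, $p\in\Omega$, are positive. Integrating along segments shows that the involution $s_e$ reverses order, so the tube domain is symmetric. The hypothesis holds in particular if every $s_es_p$ is linear, for then $-s_e'(p)=s_es_p$.
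\end{xrem}

\end{document}
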